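\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
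\newcommand{\op}{\mathrm{op}}
\newcommand{\omax}{\otimes_{\max}}
\newcommand{\Cs}{$C^*$-algebra}

\title{Tensor products of $C^*$-irreducible inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent R\o rdam asked whether a tensor product of $C^*$-irreducible inclusions is again $C^*$-irreducible. We show that it need not be: there is a $C^*$-irreducible inclusion of the CAR algebra in itself whose tensor square has a non-simple intermediate \Cs.

We then single out a class of inclusions that can be tensored with every $C^*$-irreducible inclusion, and characterize it intrinsically in terms of relative fullness. For inclusions into nuclear \Cs s the square is the only obstruction: if it is $C^*$-irreducible, then so is the tensor product with every $C^*$-irreducible inclusion.
\end{abstract}

\section{Introduction}

\noindent By a theorem of Takesaki, the minimal tensor product of two simple \Cs s is simple. The counterpart of simplicity for a unital inclusion $\cB\subseteq\cA$ is \emph{$C^*$-irreducibility}, introduced by R\o rdam in \cite{Ror}: every \Cs{} between $\cB$ and $\cA$ is required to be simple. R\o rdam characterized these inclusions as those in which every non-zero positive element of $\cA$ is full relative to $\cB$. His paper ends by asking whether Takesaki's theorem holds for them, that is, whether a tensor product of $C^*$-irreducible inclusions is $C^*$-irreducible, \cite[Question 7.3]{Ror}.

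Several partial answers are known. R\o rdam deduced from the splitting theorem of Zacharias and Zsido that one may tensor with a simple \Cs{} having Wassermann's property (S), \cite[Theorem 7.1]{Ror}. He also treated families of inclusions that all have the relative Dixmier property for faithful traces, or all have the relative excision property for faithful states, \cite[Proposition 7.2]{Ror}. Kwa\'sniewski and Meyer, \cite{KM}, removed property (S) for regular inclusions. Bray and S\'eguin, \cite{BS}, identified $C^*$-irreducibility as a case of \emph{strong minimality} of a group action, a notion going back to \cite{LL,Av,LP}. They proved that a product of two strongly minimal actions is strongly minimal when one of the two algebras is of type I, \cite[Theorem D]{BS}.

We answer the question in the negative. Theorem~\ref{thm:example} gives a $C^*$-irreducible inclusion $\cB\subseteq\cA$, with both algebras isomorphic to the CAR algebra, such that $\cB\otimes\cB\subseteq\cA\otimes\cA$ is not $C^*$-irreducible. The same example shows that the theorem of Bray and S\'eguin does not extend to AF-algebras. It also shows that relative fullness cannot be tested on a dense subalgebra, contrary to \cite[Lemma 6.1]{Ror}; see Remark~\ref{rem:dense}.

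The rest of the paper examines when the answer is positive. In Section~\ref{sec:complete} we define \emph{completely $C^*$-irreducible} inclusions, and show that a tensor product of $C^*$-irreducible inclusions is $C^*$-irreducible as soon as all factors but one are of this kind. This contains the $C^*$-irreducibility statements of \cite[Section 7]{Ror} and the unital case of that of \cite{KM}. In Section~\ref{sec:square} we characterize the new class by a relative fullness condition in $\cA\omax\cA^\op$ (Theorem~\ref{thm:char}). For nuclear $\cA$ we obtain an exact criterion (Theorem~\ref{thm:nuclear}): the inclusion can be tensored with every $C^*$-irreducible inclusion if and only if its square is $C^*$-irreducible. The statement is modelled on the classical fact that a measure preserving system with ergodic square has ergodic product with every ergodic system. The proof uses Petz's theory of sufficiency. We do not know if nuclearity is needed in this last theorem.

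\section{Inclusions of \Cs s and invariant faces} \label{sec:faces}

\noindent All \Cs s and inclusions are unital. We write $\odot$, $\otimes$ and $\omax$ for the algebraic, the minimal and the maximal tensor product, and ucp for unital completely positive. Results from \cite{Ror} and \cite{JP} are quoted with the numbering of their arXiv versions.

Given $\cB\subseteq\cA$, a positive element $a\in\cA$ is \emph{full relative to $\cB$} if $\sum_j b_j^*ab_j\ge1$ for finitely many $b_j\in\cB$.

\begin{theorem}[{R\o rdam, \cite[Lemma 3.5 and Proposition 3.7]{Ror}}] \label{thm:Ror}
A positive element $a$ is full relative to $\cB$ if and only if $\sum_j u_j^*au_j$ is invertible for finitely many unitaries $u_j\in\cB$. The inclusion is $C^*$-irreducible if and only if every non-zero positive element of $\cA$ is full relative to $\cB$.
\end{theorem}

\noindent By a \emph{face} of the state space $S(\cA)$ we always mean a non-empty weak$^*$ closed face. A face containing $\varphi$ contains every state dominated by a multiple of $\varphi$.

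\begin{theorem}[Effros, Prosser, \cite{Eff,Pro}] \label{thm:EP}
Let $F$ be a face of $S(\cA)$, and consider the closed left ideal $L_F=\{x:\varphi(x^*x)=0\text{ for all }\varphi\in F\}$. Then $F$ consists of all states $\varphi$ with $\varphi(x^*x)=0$ for all $x\in L_F$.
\end{theorem}

\noindent Thus a state outside $F$ is non-zero on some positive element that vanishes on $F$. In particular, a face containing a faithful state, or a jointly faithful family of states, is all of $S(\cA)$.

Call $F$ \emph{$\cB$-invariant} if $\varphi(u^*\,\cdot\,u)\in F$ for all $\varphi\in F$ and all unitaries $u\in\cB$. By Theorem~\ref{thm:EP} this means that $L_F\cB\subseteq L_F$. So it is enough to check invariance on a group of unitaries that spans a dense subspace of $\cB$. Moreover, for $\varphi\in F$ and $b_j\in\cB$ the functional $\sum_j\varphi(b_j^*\,\cdot\,b_j)$ is then a multiple of a state in $F$. The next lemma is known, cf.\ \cite[Sections 3 and 4]{BS}.

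\begin{lemma} \label{lm:faces}
A positive element of $\cA$ fails to be full relative to $\cB$ if and only if it vanishes on some $\cB$-invariant face. Hence $\cB\subseteq\cA$ is $C^*$-irreducible if and only if $S(\cA)$ is the only $\cB$-invariant face.
\end{lemma}

\begin{proof}
If $a$ is not full relative to $\cB$, then every finite sum $\sum_j u_j^*au_j$ is annihilated by a state. By compactness the set of states annihilating $u^*au$ for all unitaries $u\in\cB$ is non-empty, and it is a $\cB$-invariant face. The converse is clear. The last claim follows from Theorems~\ref{thm:Ror} and~\ref{thm:EP}.
\end{proof}

\noindent Let $\cE$ be another \Cs. We view $S(\cA\otimes\cE)$ as a face of $S(\cA\omax\cE)$, and say $\cB$-invariant for $(\cB\otimes1)$-invariant. The product states $\varphi\otimes\omega$ form a compact set, and they are jointly faithful on $\cA\otimes\cE$.

\begin{lemma} \label{lm:product}
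Let $F$ be a face of $S(\cA\omax\cE)$.
\begin{enumerate}
\item If $F$ contains no product state, then there is a positive element that vanishes on $F$ and has value at least $1$ in every product state.
\item If $\cB\subseteq\cA$ is $C^*$-irreducible, $F$ is $\cB$-invariant and $\varphi\otimes\omega\in F$, then $\varphi'\otimes\omega\in F$ for all $\varphi'\in S(\cA)$.
\item If, in addition, $\cC\subseteq\cE$ is $C^*$-irreducible and $F$ is $\cC$-invariant, then $F\supseteq S(\cA\otimes\cE)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) follows from Theorem~\ref{thm:EP} and compactness. For (ii), the set $\{\varphi':\varphi'\otimes\omega\in F\}$ is a $\cB$-invariant face of $S(\cA)$. In (iii), applying (ii) in both variables shows that $F$ contains all product states.
\end{proof}

\section{An inclusion of UHF-algebras and its square} \label{sec:example}

\noindent This section is devoted to the following theorem.

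\begin{theorem} \label{thm:example}
There is a $C^*$-irreducible inclusion $\cB\subseteq\cA$, with $\cB$ and $\cA$ both isomorphic to the CAR algebra, such that $\cB\otimes\cB\subseteq\cA\otimes\cA$ is not $C^*$-irreducible.
\end{theorem}

\noindent The square will fail for the following reason.

\begin{lemma} \label{lm:obstruction}
Let $\cC\subseteq\cE$ be an inclusion, and let $P_1,P_2,\dots$ be projections in $\cE$, all different from $0$ and $1$. Suppose that
\[
\sum_k\|(1-P_k)P_{k+1}\|<\infty\qquad\text{and}\qquad \|P_kc-cP_k\|\to0\quad(c\in\cC).
\]
Then $\cC\subseteq\cE$ is not $C^*$-irreducible.
\end{lemma}

\begin{proof}
Let $F$ be the set of states $\psi$ with $\psi(P_k)\to1$. It is convex and $\cC$-invariant, and it contains every state dominated by a multiple of one of its elements. Put $\ep_k=\|(1-P_k)P_{k+1}\|$ and $\delta_k=\sum_{l\ge k}\ep_l$. With $\|x\|_\psi=\psi(x^*x)^{1/2}$ we have
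\[
\|1-P_k\|_\psi\le\ep_k+\|1-P_{k+1}\|_\psi .
\]
Hence $F=\{\psi:\|1-P_k\|_\psi\le\delta_k\text{ for all }k\}$, so $F$ is closed. A state with $\psi(P_l)=1$ satisfies the first $l$ of these inequalities, so $F$ is non-empty by compactness. If $\delta_k<1$, then a state with $\psi(P_k)=0$ lies outside $F$. Now use Lemma~\ref{lm:faces}.
\end{proof}

\subsection*{The construction}

\noindent The algebra $\cA$ is an infinitely iterated wreath product. We write $\tau$ for the tracial state of any matrix algebra or UHF-algebra. For $k\ge1$ put
\[
Q_k=M_2^{\otimes k},\qquad G_k=\Z/2^{k+1}\Z,\qquad Z_k=\bigotimes_{m=1}^\infty B(\ell^2(G_k)),
\]
and embed $Q_k$ in $Q_{k+1}$ by $x\mapsto x\otimes1$. Let $G_k$ act on each factor of $Z_k$ by conjugation with the regular representation. For a \Cs{} $\cT$ define
\[
W_k(\cT)=\big(\cT^{\otimes G_k}\otimes Q_k^{\otimes G_k}\otimes Z_k\big)\rtimes G_k,
\]
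where $G_k$ translates the factors of the two tensor powers. Denote the canonical unitaries by $u_g$, and identify $\cT$ with its copy at $0\in G_k$. The functor $W_k$ preserves inclusions and closures of increasing unions.

If $\cT=Q_l$, then $W_k(\cT)$ is the CAR algebra. Indeed, the coefficient algebra is the closure of an increasing union of invariant subalgebras $Y\otimes C(G_k)$. Here $Y$ is the matrix algebra obtained by keeping only the first $m$ factors of $Z_k$, and $C(G_k)$ is the diagonal of the next factor. The crossed product $(Y\otimes C(G_k))\rtimes G_k\cong Y\otimes B(\ell^2(G_k))$ is a full matrix algebra whose size is a power of $2$. An inductive limit of copies of the CAR algebra is the CAR algebra, \cite{Gli}, so $W_k(\cT)$ is also the CAR algebra when $\cT$ is.

We need three elements of $W_k(Q_{k+1})$. For $g\in G_k$ let $s_g$ be the self-adjoint unitary that flips the two factors of $Q_k\otimes Q_k$ inside the copy of $Q_{k+1}\otimes Q_k$ at $g$. Put
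\[
r_k=\frac1{|G_k|}\sum_{g\in G_k}u_g,\qquad v_k=\prod_{g\in G_k}s_g,\qquad w_k=1-r_k+v_kr_k .
\]
The self-adjoint unitary $v_k$ is $G_k$-invariant, so it commutes with the projection $r_k$. Hence $w_k$ is a self-adjoint unitary. Define an embedding
\[
\iota_k\colon Q_k\to W_k(Q_{k+1}),\qquad \iota_k(x)=w_kxw_k,
\]
where on the right $x\in Q_k\subseteq Q_{k+1}\subseteq W_k(Q_{k+1})$.

For $l\ge k$ let $\cA_{k,l}=W_kW_{k+1}\cdots W_{l-1}(Q_l)$, so that $\cA_{k,k}=Q_k$. Embed $\cA_{k,l}$ in $\cA_{k,l+1}$ by $W_k\cdots W_{l-1}(\iota_l)$, and let $\cA_k$ be the inductive limit over $l$. Each $\cA_k$ is the CAR algebra, and
\[
\cA_k=W_k(\cA_{k+1}).
\]
In particular $\cA_1\supseteq\cA_2\supseteq\cdots$. Let $j_k\colon Q_k\to\cA_k$ be the canonical embedding of $\cA_{k,k}$, and keep the names $r_k,v_k,w_k$ for the images of these elements in $\cA_k$. By construction,
\begin{equation} \label{eq:j}
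j_k(x)=w_k\,j_{k+1}(x)\,w_k,\qquad x\in Q_k .
\end{equation}

The coefficient algebra of the crossed product $\cA_k$ is $\cA_{k+1}\otimes\cC_k$, where
\[
\cC_k=\cA_{k+1}^{\otimes(G_k\setminus\{0\})}\otimes Q_k^{\otimes G_k}\otimes Z_k .
\]
The algebra $\cC_k$ commutes with $\cA_{k+1}$, and hence with $\cC_l$ for $l>k$. We take
\[
\cA=\cA_1,\qquad \cB=C^*(\cC_1,\cC_2,\dots)\cong\bigotimes_{k\ge1}\cC_k .
\]
Both are copies of the CAR algebra.

The idea is as follows. A state of $\cA_{k+1}$ can be repeated on the other tensor factors. The resulting symmetric state has a component under $r_k$, where $w_k$ exchanges the given state for the trace. A maximally entangled state of $\cA_{k+1}\otimes\cA_{k+1}$ cannot be repeated in this way, and it is almost annihilated by $r_k\otimes1$.

\subsection*{The inclusion is $C^*$-irreducible}

\noindent Let $R_k\colon\cA_k\to\cA_{k+1}\otimes\cC_k$ be the canonical conditional expectation, and let
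\[
E_k=(\id\otimes\tau)\circ R_k\colon\cA_k\to\cA_{k+1}.
\]
Then $E_k$ preserves the trace, and it maps $\cA_{k,l}$ into $\cA_{k+1,l}$ for $l>k$.

\begin{lemma} \label{lm:average}
The map $E_k$ is a point-norm limit of convex combinations of maps $x\mapsto y^*xy$, with $y$ a unitary in $\cC_k$.
\end{lemma}

\begin{proof}
Choose an increasing sequence of full matrix algebras with dense union in $\cA_{k+1}^{\otimes(G_k\setminus\{0\})}\otimes Q_k^{\otimes G_k}$. Let $Y_m\subseteq\cC_k$ be the tensor product of the $m$th of these with the first $m$ factors of $Z_k$. Let $x\in\cA_{k+1}\otimes Y_m$ and $n>m$, and average over the unitary group of $Y_n$. The average of $x$ is $(\id\otimes\tau)(x)$. For $g\ne0$ the average of $xu_g$ is $0$. Indeed, a character of $G_k$ in the $(m+1)$st factor of $Z_k$ gives a unitary $z\in Y_n$ that commutes with $x$ and satisfies $z^*u_gz=\zeta u_g$ for a scalar $\zeta\ne1$. The elements $xu_g$ span a dense subspace of $\cA_k$.
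\end{proof}

\begin{proposition} \label{prop:irr}
The inclusion $\cB\subseteq\cA$ is $C^*$-irreducible.
\end{proposition}

\begin{proof}
Let $F$ be a $\cB$-invariant face of $S(\cA)$. It suffices to show that $F$ contains the faithful state $\tau$. Put $\Pi_k=E_{k-1}\cdots E_1\colon\cA\to\cA_k$, with $\Pi_1=\id$, and
\[
F_k=\{\sigma\in S(\cA_k):\sigma\circ\Pi_k\in F\}.
\]
If $F_k$ is non-empty, then it is a face, and it is $\cC_k$-invariant because $\Pi_k$ is an $\cA_k$-bimodule map. For $\sigma\in F_k$, Lemma~\ref{lm:average} gives $\sigma\circ E_k\in F_k$, which says that $\sigma|_{\cA_{k+1}}\in F_{k+1}$. As $F_1=F$, every $F_k$ is non-empty.

Fix $k$ and take $\omega\in F_{k+1}$. Then $(\omega\otimes\tau)\circ R_k=\omega\circ E_k$ belongs to $F_k$. So the set
\[
\{\beta\in S(\cC_k):(\omega\otimes\beta)\circ R_k\in F_k\}
\]
is a face containing the faithful state $\tau$, and therefore it is all of $S(\cC_k)$. Choosing $\beta$ to be $\omega$ on each of the remaining copies of $\cA_{k+1}$ and the trace on the rest, we get
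\[
\rho\circ R_k\in F_k,\qquad\text{where }\ \rho=\omega^{\otimes G_k}\otimes\tau\otimes\tau .
\]

The state $\rho$ is $G_k$-invariant. Hence $\sigma(\sum_gx_gu_g)=\sum_g\rho(x_g)$ defines a state on $\cA_k$, namely the vector state in the covariant GNS representation of $\rho$. The average of the $|G_k|$ translates of $\sigma$ under the dual action is $\rho\circ R_k$. Since $F_k$ is a face, $\sigma\in F_k$.

We have $\sigma(r_k)=1$, so $w_k$ and $v_k$ agree on the GNS vector of $\sigma$. For $x\in Q_k$, the element $v_kj_{k+1}(x)v_k$ is the copy of $x$ at $0$ in $Q_k^{\otimes G_k}$. By \eqref{eq:j},
\[
\sigma(j_k(x))=\rho\big(v_kj_{k+1}(x)v_k\big)=\tau(x),\qquad x\in Q_k .
\]
The trace preserving map $\Pi_k$ sends $\cA_{1,k}$ into $j_k(Q_k)$. So the state $\sigma\circ\Pi_k\in F$ agrees with $\tau$ on $\cA_{1,k}$. These algebras increase to a dense subalgebra of $\cA$, and $F$ is closed. Hence $\tau\in F$.
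\end{proof}

\subsection*{The square is not $C^*$-irreducible}

\noindent Let $e_{ab}$ be the standard matrix units of $Q_k$, and define projections
\[
p_k=2^{-k}\sum_{a,b}e_{ab}\otimes e_{ab}\in Q_k\otimes Q_k,\qquad P_k=(j_k\otimes j_k)(p_k)\in\cA\otimes\cA .
\]
Note that $p_{k+1}\le p_k$ in $Q_{k+1}\otimes Q_{k+1}$.

\begin{lemma} \label{lm:estimate}
$\|(1-P_k)P_{k+1}\|\le4\cdot2^{-k/2}$ for all $k\ge1$.
\end{lemma}

\begin{proof}
Write $P=P_{k+1}$ and $n=2^{k+1}=|G_k|$, and let $f_{ab}$ be the images under $j_{k+1}$ of the matrix units of $Q_{k+1}$. For $x\in\cA$,
\[
P(x\otimes1)P=\Big(\frac1n\sum_{a,b}f_{ab}\,x\,f_{ba}\otimes1\Big)P .
\]
It suffices to check this for $x=f_{cd}\,y$ with $y$ commuting with the matrix units, and then both sides equal $n^{-1}\delta_{cd}(y\otimes1)P$.

For $0\ne g\in G_k$ the element $\sum_{a,b}f_{ab}\,u_gf_{ba}u_g^*$ is the unitary that flips the copies of $Q_{k+1}$ at $0$ and at $g$. Hence $\|P(u_g\otimes1)P\|\le1/n$, and
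\[
\|(r_k\otimes1)P\|^2=\|P(r_k\otimes1)P\|\le\frac1n+\frac{n-1}{n^2}\le2^{-k}.
\]
Since $w_k-1=(v_k-1)r_k$, we get $\|((w_k-1)\otimes1)P\|\le2\cdot2^{-k/2}$. The same holds in the second factor. So $w=w_k\otimes w_k$ satisfies $\|(w-1)P\|\le4\cdot2^{-k/2}$.

By \eqref{eq:j}, $P_k=wP'w$, where $P'=(j_{k+1}\otimes j_{k+1})(p_k)\ge P$. Thus $(1-P_k)P=w(1-P')(w-1)P$, and the estimate follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
The projection $P_k$ lies in $\cA_k\otimes\cA_k$, so it commutes with $\cC_l\otimes1$ and $1\otimes\cC_l$ for $l<k$. Hence $\|P_kb-bP_k\|\to0$ for all $b\in\cB\otimes\cB$. By Lemmas~\ref{lm:obstruction} and~\ref{lm:estimate} the square is not $C^*$-irreducible. Proposition~\ref{prop:irr} completes the proof.
\end{proof}

\noindent An action is strongly minimal if it has no non-trivial invariant closed left ideal. Let $\Gamma$ be the group generated by the Pauli matrices in $\cB\cong\bigotimes M_2$, acting on $\cA$ by conjugation. It spans a dense subspace of $\cB$, so we obtain:

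\begin{corollary}
There is a strongly minimal action of a countable locally finite group $\Gamma$ on the CAR algebra $\cA$ such that the product action of $\Gamma\times\Gamma$ on $\cA\otimes\cA$ is not strongly minimal.
\end{corollary}

\begin{remark} \label{rem:dense}
The failure cannot be seen in the algebraic tensor product. Let $\cB\subseteq\cA$ be $C^*$-irreducible. Then $\cA$ is a simple module over the algebra of maps $y\mapsto\sum_ja_jyb_j$, with $a_j\in\cA$ and $b_j\in\cB$, and its endomorphism ring is $\cB'\cap\cA=\C$. Let $0\ne x\in\cA\odot\cA$. By Jacobson's density theorem, the left ideal generated by $x(\cB\odot\cB)$ contains a non-zero element $1\otimes y$, and hence contains $1$. So $x^*x$ vanishes on no invariant face, and it is full relative to $\cB\otimes\cB$.

According to \cite[Lemma 6.1]{Ror}, it suffices to test relative fullness on a dense $^*$-subalgebra closed under functional calculus. Writing $\cA$ as the closure of $\bigcup_mM_{2^m}$ and taking the subalgebra $\bigcup_mM_{2^m}\otimes M_{2^m}$, we see from Theorem~\ref{thm:example} that this is not correct as stated. The elements $y_j=\varphi(a_0)x_j$ in its proof need not belong to the smaller algebra. We use neither that lemma nor \cite[Proposition 6.2]{Ror}, which depends on it.
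\end{remark}

\section{Completely $C^*$-irreducible inclusions} \label{sec:complete}

\noindent By Lemma~\ref{lm:product}, a tensor product of two $C^*$-irreducible inclusions can only fail through an invariant face without product states. This suggests the following notion.

\begin{definition}
A $C^*$-irreducible inclusion $\cB\subseteq\cA$ is \emph{completely $C^*$-irreducible} if, for every \Cs{} $\cE$, every $\cB$-invariant face of $S(\cA\omax\cE)$ contains a product state.
\end{definition}

\begin{theorem} \label{thm:permanence}
Let $\cB_i\subseteq\cA_i$, $i\in I$, be any family of $C^*$-irreducible inclusions, and put $\cB=\bigotimes_i\cB_i$ and $\cA=\bigotimes_i\cA_i$.
\begin{enumerate}
\item If all of them are completely $C^*$-irreducible, then so is $\cB\subseteq\cA$.
\item If all but one are completely $C^*$-irreducible, then $\cB\subseteq\cA$ is $C^*$-irreducible.
\end{enumerate}
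\end{theorem}

\begin{proof}
(i). Let $F$ be a $\cB$-invariant face of $S(\cA\omax\cE)$. We find $\omega\in S(\cE)$ such that $\varphi\otimes\omega\in F$ for all $\varphi\in S(\cA)$. The case $\cE=\C$ then shows that the inclusion is $C^*$-irreducible, and (i) follows.

Suppose that $I=\{1,2\}$, and view $F$ as a face of $S(\cA_1\omax(\cA_2\omax\cE))$. By Lemma~\ref{lm:product}(ii), the set of states $\omega'$ of $\cA_2\omax\cE$ with $\varphi_1\otimes\omega'\in F$ for all $\varphi_1\in S(\cA_1)$ is non-empty. It is a $\cB_2$-invariant face, so it contains $\varphi_2\otimes\omega$ for some $\omega$ and all $\varphi_2\in S(\cA_2)$. The face $\{\varphi\in S(\cA):\varphi\otimes\omega\in F\}$ thus contains all product states, and equals $S(\cA)$. Induction gives the result for finite $I$.

In general, write $\cA_J=\bigotimes_{i\in J}\cA_i$. For finite $J$, the algebra $\cA\omax\cE$ is a quotient of $\cA_J\omax(\cA_{I\setminus J}\omax\cE)$. So there is a state $\omega_J$ of $\cA_{I\setminus J}\omax\cE$ with $\varphi|_{\cA_J}\otimes\omega_J\in F$ for all $\varphi\in S(\cA)$. Along a subnet, $\omega_J|_\cE$ converges to a state $\omega$, and then $\varphi|_{\cA_J}\otimes\omega_J\to\varphi\otimes\omega$.

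(ii) follows from (i) and Lemma~\ref{lm:product}(iii), with $\cE$ the exceptional factor.
\end{proof}

\noindent Theorem~\ref{thm:example} shows that two exceptions cannot be allowed in (ii). We next give two sufficient conditions. A map $\theta\colon\cA\to\cA$ is \emph{$\cB$-inner} if $\theta(x)=\sum_jb_j^*xb_j$ for finitely many $b_j\in\cB$.

\begin{proposition} \label{prop:sufficient}
A $C^*$-irreducible inclusion $\cB\subseteq\cA$ is completely $C^*$-irreducible in each of the following cases.
\begin{enumerate}
\item For every finite $X\subseteq\cA$ and $\ep>0$ there is a $\cB$-inner map $\theta$ with $\|\theta(1)\|=1$ and $\mathrm{dist}(\theta(x),\C\theta(1))<\ep$ for $x\in X$.
\item There are a conditional expectation $E$ of $\cA$ onto a commutative subalgebra and a net of unital $\cB$-inner maps $\theta_\alpha$ with $\|\theta_\alpha(x)-E(\theta_\alpha(x))\|\to0$ for all $x\in\cA$.
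\end{enumerate}
\end{proposition}

\begin{proof}
Let $F$ be a $\cB$-invariant face of $S(\cA\omax\cE)$.

(i). Take $\theta$ for given $X$ and $\ep$, and let $b\ne0$ be the positive part of $\theta(1)-\frac12$. The proper two-sided ideal $L_F\cap\cB$ of the simple algebra $\cB$ is zero. So some $\psi_0\in F$ has $\psi_0(b^2)>0$, and $\psi=\psi_0(b\,\cdot\,b)/\psi_0(b^2)\in F$ satisfies $\psi(\theta(1))\ge\frac12$. The state $\psi'=\psi\circ(\theta\otimes\id)/\psi(\theta(1))$ lies in $F$. For $x\in X$ there is a scalar $\lambda$ with $|\psi'(x\otimes e)-\lambda\psi'(1\otimes e)|\le2\ep\|e\|$ for all $e\in\cE$. Hence
\[
|\psi'(x\otimes e)-\psi'(x\otimes1)\,\psi'(1\otimes e)|\le4\ep\|e\| .
\]
A cluster point of these states, as $X$ grows and $\ep\to0$, is a product state in $F$.

(ii). Let $\psi\in F$. The states $\psi\circ(E\theta_\alpha\otimes\id)$ lie in the closed convex hull of the product states, since the range of $E$ is commutative. They have the same cluster points as the states $\psi\circ(\theta_\alpha\otimes\id)\in F$. So $F$ meets that convex hull, and it contains a product state by Lemma~\ref{lm:product}(i).
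\end{proof}

\begin{example}
Condition (i) holds if the inclusion has the relative Dixmier property, by averaging the elements of $X$ one after another. It holds if some state has the relative excision property, with $\theta(x)=h^{1/2}xh^{1/2}$ for an excising element $h\in\cB$. (See \cite[Section 3]{Ror} for these notions.) In particular it holds for the trivial inclusion of any simple \Cs, since pure states can be excised, \cite{AAP}.

Condition (i) also follows from the pinching property, \cite[Definition 3.13]{Ror}, for a conditional expectation $E\colon\cA\to\cB$. Let $y\in\cB$ be a non-zero contraction and $x\in\ker E$ a self-adjoint contraction. Pinching $y^*(x+2)y$ gives a contraction $h\in\cB$ with $\|(yh)^*x(yh)\|\le\ep$ and $\|yh\|^2\ge\|y\|^2-\ep$. By repetition we find a contraction $y\in\cB$ of norm close to $1$ such that $y^*xy$ is small for all $x$ in a given finite subset of $\ker E$. Now let $h\in\cB$ excise a pure state of $\cB$ that has the value $\|y\|^2$ at $y^*y$, and normalize the map $x\mapsto h^{1/2}y^*xyh^{1/2}$. This covers crossed products of simple \Cs s by outer actions of discrete groups. By \cite[Theorem A]{KM} it covers all regular $C^*$-irreducible inclusions.

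Condition (ii) holds for $C^*_\lambda(\Gamma)\subseteq C(X)\rtimes_{\mathrm{red}}\Gamma$ when $\Gamma$ is $C^*$-simple and acts minimally on the compact space $X$. This is the Powers averaging argument of Amrutam and Kalantar; see the proof of \cite[Theorem 5.12]{Ror}.
\end{example}

\noindent In particular, a $C^*$-irreducible inclusion may be tensored with any simple \Cs{} $\cE$. If we do this to the inclusion of Theorem~\ref{thm:example}, the projections $P_k$ still obstruct the square. Taking $\cE=\mathcal{O}_2$ gives a counterexample in which both algebras are isomorphic to $\mathcal{O}_2$.

\section{Tensor squares} \label{sec:square}

\noindent Complete $C^*$-irreducibility has an intrinsic characterization of the same form as Theorem~\ref{thm:Ror}.

\begin{theorem} \label{thm:char}
The following conditions are equivalent for any inclusion $\cB\subseteq\cA$:
\begin{enumerate}
\item $\cB\subseteq\cA$ is completely $C^*$-irreducible,
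\item every positive element of $\cA\omax\cA^\op$ with non-zero image in $\cA\otimes\cA^\op$ is full relative to the closure of $\cB\odot\cB^\op$.
\end{enumerate}
\end{theorem}

\begin{theorem} \label{thm:nuclear}
The following conditions are equivalent for a $C^*$-irreducible inclusion $\cB\subseteq\cA$ with $\cA$ nuclear:
\begin{enumerate}
\item $\cB\subseteq\cA$ is completely $C^*$-irreducible,
\item its tensor product with every $C^*$-irreducible inclusion is $C^*$-irreducible,
\item all its tensor powers, finite or infinite, are $C^*$-irreducible,
\item $\cB\otimes\cB\subseteq\cA\otimes\cA$ is $C^*$-irreducible,
\item $\cB\otimes\cB^\op\subseteq\cA\otimes\cA^\op$ is $C^*$-irreducible.
\end{enumerate}
\end{theorem}

\noindent To prove these theorems we start from an invariant face without product states and choose in it a state with the least possible correlation. This produces a von Neumann factor, over which two copies of the inclusion can be coupled.

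Correlation is measured by Araki's relative entropy $H(\varphi\|\omega)$. For states of a \Cs{} it is defined through their normal extensions to the bidual. We use the following facts, see \cite[Chapter 5]{OP}. The relative entropy is jointly convex and weak$^*$ lower semicontinuous, and $0\le H(\varphi\|\omega)\le\log C$ if $\varphi\le C\omega$. It does not increase when both states are composed with a normal ucp map. It does not change on passing to a corner that supports both states. On a direct sum it satisfies
\begin{equation} \label{eq:sum}
H\big(t\varphi'\oplus(1-t)\varphi''\,\big\|\,t\omega'\oplus(1-t)\omega''\big)=tH(\varphi'\|\omega')+(1-t)H(\varphi''\|\omega'').
\end{equation}
We also need the next result, in which $[D\varphi:D\omega]_t$ is the Connes cocycle. See \cite{Petz}, and \cite[Theorem 1 and its proof, Theorem 3 and the remark following it]{JP}.

\begin{theorem}[Petz] \label{thm:Petz}
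Let $\cM$ be a von Neumann algebra.
\begin{enumerate}
\item Let $\varphi_0,\varphi_1,\dots$ be faithful normal states of $\cM$, and let $\cN$ be the von Neumann algebra generated by the cocycles $[D\varphi_j:D\varphi_0]_t$. There is a normal conditional expectation of $\cM$ onto $\cN$ that preserves every $\varphi_j$, and the restrictions of the states to $\cN$ have the same cocycles.
\item Let $\Phi$ be a normal ucp map from $\cM$ to a von Neumann algebra with faithful normal states $\varphi$ and $\omega$. If $\varphi\Phi$ and $\omega\Phi$ are faithful and $H(\varphi\Phi\|\omega\Phi)=H(\varphi\|\omega)<\infty$, then $\Phi([D(\varphi\Phi):D(\omega\Phi)]_t)=[D\varphi:D\omega]_t$ for all real $t$.
\end{enumerate}
\end{theorem}

\noindent A bar will denote the normal extension of a map to $\cA^{**}$. Let $\Phi=V^*\pi(\,\cdot\,)V$ be a Stinespring dilation of a ucp map. If $m$ is in the multiplicative domain of $\bar\Phi$, then
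\begin{equation} \label{eq:mult}
\bar\pi(m)V=V\bar\Phi(m),
\end{equation}
because the difference $d$ of the two sides satisfies $d^*d=\bar\Phi(m^*m)-\bar\Phi(m)^*\bar\Phi(m)=0$.

\begin{proposition} \label{prop:structure}
Let $\cB\subseteq\cA$ be an inclusion, and suppose that some $\cB$-invariant face of some $S(\cA\omax\cE)$ contains no product state. Then there are a factor $\cN\ne\C$ with separable predual and a non-empty set $\cK$ of ucp maps $\cA\to\cN$ such that:
\begin{enumerate}
\item[\rm(a)] $\cK$ is convex, point-weak$^*$ closed, and invariant under $\Phi\mapsto\Phi(u^*\,\cdot\,u)$ for unitaries $u\in\cB$;
\item[\rm(b)] for $\Phi\in\cK$, the map $\bar\Phi$ sends its multiplicative domain onto $\cN$;
\item[\rm(c)] if $\Phi\in\cK$, and $\Psi\colon\cA\to\cN$ and $\Phi-\Psi$ are completely positive, then $\Psi$ is a scalar multiple of an element of $\cK$.
\end{enumerate}
If $\cA$ is nuclear, then $\cN$ is injective.
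\end{proposition}

\begin{proof}
\emph{Reductions.} Let $F$ be the given face, and choose $a$ as in Lemma~\ref{lm:product}(i). It is the image of a positive element $a_0\in\cA\omax\cE_0$ for some separable $\cE_0\subseteq\cE$. The states annihilating $u^*a_0u$ for all unitaries $u\in\cB$ form a $\cB$-invariant face. This face contains no product state, since states of $\cE_0$ extend to $\cE$. So we may assume that $\cE$ is separable.

By Zorn's lemma we may also assume that $F$ is a minimal $\cB$-invariant face. For self-adjoint $e\in\cE$, the states in $F$ that maximize $\psi(1\otimes e)$ form a $\cB$-invariant face. Hence all states in $F$ have the same restriction $\omega$ to $\cE$.

\emph{The least correlated state.} Choose $e_0=1,e_1,e_2,\dots$ in $\cE$ with dense linear span, such that $\frac12\le e_j\le2$ and $\omega(e_j)=1$. For $\psi\in F$ the states $\psi_j=\psi(\,\cdot\otimes e_j)$ of $\cA$ satisfy $\frac12\psi_0\le\psi_j\le2\psi_0$. The function
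\[
h(\psi)=\sum_{j\ge1}2^{-j}H(\psi_j\|\psi_0)
\]
is finite, convex and lower semicontinuous on $F$. Its minimizers form a non-empty compact convex set. Fix an extreme point $\psi$ of that set.

Let $s\in\cA^{**}$ be the common support of the $\bar\psi_j$. Apply Theorem~\ref{thm:Petz}(i) to these states on $s\cA^{**}s$, obtaining a subalgebra $\cN$ and a conditional expectation $E$. The algebra $\cN$ is countably generated and has a faithful normal state, so its predual is separable. If $\cA$ is nuclear, then $\cA^{**}$ is injective, and hence so is $\cN$. Put $\Phi_0(x)=E(sxs)$ for $x\in\cA$.

Let $f$ be the state of $\cN\omax\cE$ obtained by extending $\psi$ normally in the first variable and restricting to $\cN\subseteq\cA^{**}$. Write $f_j=f(\,\cdot\otimes e_j)=\bar\psi_j|_\cN$. For a completely positive map $\Psi\colon\cA\to\cN$ let $\psi^\Psi=f\circ(\Psi\otimes\id)$, a positive functional on $\cA\omax\cE$. Since $\psi_j=f_j\Phi_0$ for all $j$, we have $\psi=\psi^{\Phi_0}$. As $\psi$ is not a product state, $\cN\ne\C$. Define
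\[
\cK=\{\Phi\colon\cA\to\cN\text{ ucp}:\psi^\Phi\in F\}.
\]
This set contains $\Phi_0$ and satisfies (a).

\emph{Proof of {\rm(b)}.} For $\Phi\in\cK$, the choice of $\psi$ and monotonicity give
\begin{equation} \label{eq:chain}
h(\psi)\le h(\psi^\Phi)=\sum_{j\ge1}2^{-j}H(f_j\Phi\|f_0\Phi)\le\sum_{j\ge1}2^{-j}H(f_j\|f_0)\le h(\psi).
\end{equation}
Hence $H(f_j\Phi\|f_0\Phi)=H(f_j\|f_0)$ for each $j$. Let $q\in\cA^{**}$ be the common support of the states $f_j\bar\Phi$. Then $\bar\Phi(q)=1$, because $f_0$ is faithful. By Theorem~\ref{thm:Petz}(ii), applied on $q\cA^{**}q$, each unitary $[Df_j:Df_0]_t$ is the image under $\bar\Phi$ of a contraction. By the Schwarz inequality, a contraction with unitary image lies in the multiplicative domain. The image of the multiplicative domain is a von Neumann algebra, and these unitaries generate $\cN$. This proves (b).

\emph{$\cN$ is a factor.} Suppose that $z$ is a non-trivial central projection of $\cN$, and put $t=f_0(z)\in(0,1)$. Then $\psi=t\psi'+(1-t)\psi''$ for the states
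\[
\psi'=t^{-1}\psi^{z\Phi_0},\qquad\psi''=(1-t)^{-1}\psi^{(1-z)\Phi_0},
\]
which therefore lie in $F$. Since $\psi'$ restricts to $\omega$ on $\cE$, we have $f_j(z)=t$ for all $j$. By \eqref{eq:chain} for $\Phi_0$, \eqref{eq:sum} and monotonicity,
\[
h(\psi)=\sum_{j\ge1}2^{-j}H(f_j\|f_0)\ge t\,h(\psi')+(1-t)\,h(\psi'').
\]
So $\psi'$ and $\psi''$ are minimizers, and they are equal because $\psi$ is extreme. But the normal extensions of $\psi'_0$ and $\psi''_0$ take the values $1$ and $0$ at $z$, a contradiction.

\emph{Proof of {\rm(c)}.} Let $\Phi=V^*\pi(\,\cdot\,)V$ be a Stinespring dilation. By Arveson's Radon--Nikodym theorem, $\Psi=V^*T\pi(\,\cdot\,)V$ for a positive contraction $T\in\pi(\cA)'$. By \eqref{eq:mult} and (b), $\Psi(1)=V^*TV$ commutes with $\cN$, so it is a scalar $t$. If $t=0$, then $\Psi=0$. Otherwise $\Psi/t$ is ucp and $t\,\psi^{\Psi/t}\le\psi^\Phi$. Hence $\psi^{\Psi/t}\in F$, that is, $\Psi/t\in\cK$.
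\end{proof}

\begin{lemma} \label{lm:coupling}
Let $\cN\ne\C$ be a factor on a Hilbert space $K$, with a cyclic and separating unit vector $\Omega$. Let $\cB_i\subseteq\cA_i$, $i=1,2$, be inclusions. Suppose that $\cK_1$ and $\cK_2$ are non-empty sets of ucp maps $\cA_1\to\cN$ and $\cA_2\to\cN'$, each satisfying {\rm(a)}, {\rm(b)} and {\rm(c)}. Then $S(\cA_1\omax\cA_2)$ has a face that is invariant under $\cB_1$ and $\cB_2$ and contains no product state.
\end{lemma}

\begin{proof}
Let $\cL$ be the set of ucp maps $\Theta\colon\cA_1\omax\cA_2\to B(K)$ whose restriction $\Phi_i$ to $\cA_i$ lies in $\cK_i$ for $i=1,2$. It is non-empty, since ucp maps with commuting ranges have a ucp product on the maximal tensor product. By (a),
\[
F=\{\langle\Theta(\,\cdot\,)\Omega,\Omega\rangle:\Theta\in\cL\}
\]
is a compact convex set of states, invariant under the unitaries of $\cB_1$ and of $\cB_2$.

Fix $\Theta\in\cL$, with Stinespring dilation $V^*\pi(\,\cdot\,)V$, and let $\rho\in F$ be the corresponding state. Let $\pi_i$ be the restriction of $\pi$ to $\cA_i$. Then $\Phi_i=V^*\pi_i(\,\cdot\,)V$, so \eqref{eq:mult} applies to $\Phi_i$ and $\pi_i$.

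A positive functional $\rho'\le\rho$ has the form $\langle\Theta'(\,\cdot\,)\Omega,\Omega\rangle$, where $\Theta'=V^*T\pi(\,\cdot\,)V$ for a positive contraction $T$ in the commutant of $\pi$. For $x\in\cA_1$, the operator $T\pi_1(x)$ commutes with $\bar\pi_2(\cA_2^{**})$. By \eqref{eq:mult} and (b) for $\Phi_2$, it follows that $\Theta'(x\otimes1)$ commutes with $\cN'$, and so lies in $\cN$. By (c), the restriction of $\Theta'$ to $\cA_1$ is a multiple of an element of $\cK_1$. The same argument applies to $\cA_2$, and both multiples equal $\Theta'(1)$. So $\Theta'$ is a multiple of an element of $\cL$. This shows that $F$ is a face.

Suppose that $\rho$ is a product state. By separate normality, $\langle\bar\pi_1(m_1)\bar\pi_2(m_2)V\Omega,V\Omega\rangle$ then factors for all $m_i\in\cA_i^{**}$. Taking $m_i$ in the multiplicative domain of $\bar\Phi_i$, we get from \eqref{eq:mult} and (b) that
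\[
\langle cc'\Omega,\Omega\rangle=\langle c\Omega,\Omega\rangle\langle c'\Omega,\Omega\rangle,\qquad c\in\cN,\ c'\in\cN'.
\]
As $\cN'\Omega$ is dense, $\cN\Omega=\C\Omega$. This contradicts $\cN\ne\C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
(i) $\Rightarrow$ (ii). The inclusion $\cB^\op\subseteq\cA^\op$ is $C^*$-irreducible. A positive element that is not relatively full vanishes on a face invariant under $\cB$ and $\cB^\op$. By (i) and Lemma~\ref{lm:product}(iii), this face contains $S(\cA\otimes\cA^\op)$. So the image of the element in $\cA\otimes\cA^\op$ is zero.

(ii) $\Rightarrow$ (i). If a positive $a\in\cA$ vanishes on a $\cB$-invariant face $F$, then $a\otimes1$ vanishes on the invariant face of all states whose restriction to $\cA$ lies in $F$. By (ii), $a=0$. So $\cB\subseteq\cA$ is $C^*$-irreducible.

Suppose that it is not completely $C^*$-irreducible. Take $\cN$ and $\cK$ from Proposition~\ref{prop:structure}, and represent $\cN$ in standard form, so that $\cN'\cong\cN^\op$. The elements of $\cK$, viewed as maps $\cA^\op\to\cN^\op$, again satisfy (a), (b) and (c). Lemma~\ref{lm:coupling} gives an invariant face of $S(\cA\omax\cA^\op)$ without product states. The element provided by Lemma~\ref{lm:product}(i) is not relatively full, and its image in $\cA\otimes\cA^\op$ is non-zero. This contradicts (ii).
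\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nuclear}]
By Theorem~\ref{thm:permanence}, (i) implies (ii) and (iii). Clearly (ii) implies (iv) and (v), and (iii) implies (iv). Since $\cA$ is nuclear, (v) implies (i) by Theorem~\ref{thm:char}.

(iv) $\Rightarrow$ (i). If (i) fails, then Proposition~\ref{prop:structure} gives $\cK$ and an injective factor $\cN$ with separable predual. By the classification of such factors, \cite{Con,Haa}, $\cN$ is of type I, an infinite tensor product of type I factors, or a Krieger factor. In each case $\cN\cong\cN^\op$. So $\cN'\cong\cN$ in the standard form, and Lemma~\ref{lm:coupling} applies with $\cA_1=\cA_2=\cA$ and two copies of $\cK$. It yields a proper $(\cB\otimes\cB)$-invariant face of $S(\cA\otimes\cA)$, so (iv) fails.
\end{proof}

\noindent Nuclearity was used to identify $\cN$ with its opposite, and to ensure that the states in Lemma~\ref{lm:coupling} are continuous for the minimal norm. We leave the following open.

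\begin{question}
Does Theorem~\ref{thm:nuclear} hold without nuclearity? Can the tensor product of two $C^*$-irreducible inclusions be $C^*$-irreducible when neither of them is completely $C^*$-irreducible?
\end{question}

\end{document}
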